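# Optimal decorrelation and Minami estimates for lattice alloy-type and random hopping operators in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random hopping model on $\mathbb Z^d$, and alloy-type models with an arbitrary nonzero, finitely supported single-site potential. For any finite number of separated energy intervals $I_k$, we prove that the eigenvalue counts in a large cube $\Lambda$ satisfy
$$\mathbb E\prod_k\binom{N_\Lambda(I_k)}{n_k}\le C\prod_k(|\Lambda||I_k|)^{n_k}.$$
No localization is assumed, and the single-site potential may change sign or have mean zero. In dimension one this replaces Shirley's decorrelation bound $\ell^2L^{-4/3+o(1)}$ by $C\ell^2L^{-2}$. In higher dimensions it removes the requirement that the energies be far apart. In the localized regime it follows that the local eigenvalue processes at distinct energies converge to independent Poisson processes.

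## 1. Results

### 1.1 Statements

On $\mathbb Z^d$, let $|x|$ be the sup norm, $B_r(z)=\{x:|x-z|\le r\}$ and $B_r=B_r(0)$. Write $x\sim y$ for nearest neighbours. Fix $M\ge1$ and consider
$$(Hf)(x)=\sum_{y\sim x}a_{xy}f(y)+V(x)f(x),\qquad a_{xy}=a_{yx}\in\mathbb R,\quad M^{-1}\le|a_{xy}|\le M,$$
in one of two settings.

**(A) Alloy-type model.** The $a_{xy}$ are deterministic and $V(x)=V_0(x)+\sum_y u(x-y)\omega_y$. Here $V_0$ is real and deterministic with $|V_0|\le M$, and $u\not\equiv0$ is real and finitely supported. The $\omega_y$ are independent, with densities bounded by $M$ and supported in $[-M,M]$. The Anderson model is the case $u=\delta_0$.

**(H) Random hopping model.** $V=0$, and the edge variables $a_{xy}$ are independent, with densities bounded by $M$.

For a cube $\Lambda$, let $H_\Lambda$ be the Dirichlet restriction of $H$ to $\ell^2(\Lambda)$. Let $N_\Lambda(I)$ count its eigenvalues in $I$, with multiplicity.

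Intervals $I_1,\dots,I_m$ are called *$\tau$-separated* if:

- in (A), $|E-E'|\ge\tau$ whenever $E\in I_j$, $E'\in I_k$ and $j\neq k$;
- in (H), $\big||E|-|E'|\big|\ge\tau$ for all such $E,E'$, and no $I_k$ meets $(-\tau,\tau)$.

**Theorem 1.** *Let $d,n\ge1$ and $\tau>0$. There are $L_0$ and $C$, depending only on $d,M,u,n,\tau$, with the following property in both models. For every cube $\Lambda$ of side at least $L_0$, all $\tau$-separated bounded intervals $I_1,\dots,I_m$, and all positive integers $n_k$ with $n_1+\dots+n_m=n$,*
$$\mathbb E\prod_{k=1}^m\binom{N_\Lambda(I_k)}{n_k}\le C\prod_{k=1}^m\big(|\Lambda|\,|I_k|\big)^{n_k}.\tag{1}$$

The case $n=1$ is a Wegner estimate. The two cases with $n=2$ give the Minami and decorrelation estimates
$$\sum_{j\ge2}\mathbb P\big(N_\Lambda(I)\ge j\big)\le C|\Lambda|^2|I|^2,\tag{2}$$
$$\mathbb P\big(N_\Lambda(I)\ge1,\ N_\Lambda(I')\ge1\big)\le C|\Lambda|^2|I||I'|.\tag{3}$$

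For the application, suppose that the law of $H$ is translation invariant. Let $\mathcal N(E)=\mathbb E\langle\delta_0,1_{(-\infty,E]}(H)\delta_0\rangle$ be the integrated density of states. The measures $\mathbb EN_\Lambda/|\Lambda|$ converge weakly to $d\mathcal N$. So Theorem 1 shows that $\mathcal N$ is Lipschitz in (A), and locally Lipschitz on $\mathbb R\setminus\{0\}$ in (H).

Call $E$ *localized* if it has an open neighbourhood $\mathcal I$ such that, for every $p$,
$$\mathbb E\,|\langle\delta_y,\varphi(H_\Lambda)\delta_x\rangle|\le C_p(1+|x-y|)^{-p}\tag{Loc}$$
for all cubes $\Lambda$, all $x,y\in\Lambda$ and all Borel functions with $|\varphi|\le1_{\mathcal I}$. This is the localization hypothesis of [S1], written for an arbitrary base point and with weaker decay. For the Anderson model it holds at all energies if $d=1$ or if the disorder is large [AW2].

**Theorem 2.** *Let the law of $H$ be translation invariant. Let $E_1,\dots,E_m$ be distinct localized energies at which $\nu_k=\mathcal N'(E_k)$ exists. In (H), assume that the $|E_k|$ are distinct and nonzero. Let $\lambda_i$ be the eigenvalues of $H_\Lambda$. As $|\Lambda|\to\infty$, the processes*
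$$\sum_i\delta_{|\Lambda|(\lambda_i-E_k)},\qquad k=1,\dots,m,$$
*converge jointly to independent Poisson processes of intensities $\nu_k$. If all $\nu_k>0$, the unfolded processes $\sum_i\delta_{|\Lambda|(\mathcal N(\lambda_i)-\mathcal N(E_k))}$ converge jointly to independent Poisson processes of intensity one.*

**Sharpness.** In Theorem 2 take $I_k=E_k+[0,c_k]/|\Lambda|$. By Fatou's lemma, the lower limit of the left side of (1) is at least $\prod_k(\nu_kc_k)^{n_k}/n_k!$. Thus (1) is optimal up to the constant. In (H) the spectrum is symmetric about $0$, so separation must be measured in $|E|$. A lower bound on the side of $\Lambda$ is also needed, because (3) fails for a two-site system [AW1, §2].

### 1.2 Previous results

*Two energies.* Consider a cube of side $\ell\asymp L^\alpha$, $0<\alpha<1$, and windows of width of order $L^{-d}$ around two localized energies $E,E'$.

- For the Anderson model, Klopp [K1] obtained the bound $(\ell/L)^{2d}L^{o(1)}$ for the probability in (3), and deduced independence. His result requires $d=1$ or $|E-E'|>2d$. Trinh [T] treated another one-dimensional model.
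- Shirley [S1] obtained $C\ell^2L^{-4/3}e^{(\log L)^\beta}$, $1/2<\beta<1$, for the one-dimensional hopping model and for one-dimensional alloy-type models with $u$ of one sign. Further one-dimensional models are treated in [S2].
- Hislop, Krishna and Shirley [HKS] treated higher-rank models and some sign-changing models in all dimensions, for $|E-E'|>4d$.
- The preprint [Kr] states independence for the Anderson model in all dimensions, without a quantitative estimate. It applies a bound for a fixed bounded set of rescaled energies to two windows whose rescaled distance diverges. I do not see how to justify that step, and I do not use the result.

*Several intervals.* For independent diagonal disorder, Aizenman and Warzel [AW1] proved a product bound for the event that the eigenvalues occur *and* their eigenfunctions have sufficiently different profiles. They asked whether the two-site singularity is rounded off in larger systems, and whether the profiles are typically different.

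*One interval.* For the Anderson model, (1) with $m=1$ is known [W, Mi, GV, BHS, CGK]. For the other models less is known.

- Veselić [V] proved the case $n=1$ for alloy-type models with $\sum u\ne0$ and a density of bounded variation. For general $u$, the bounds of [V, LPTV] contain a higher power of the volume.
- Tautenhahn and Veselić [TV] proved (2) when the Fourier transform of $u$ has no zeros and the density is sufficiently smooth. See also [K2].
- Shirley [S1] proved (2) up to a logarithmic factor for polynomially small intervals, in dimension one and assuming localization.
- Weak Minami estimates for other higher-rank models near spectral edges appear in [DE, HH].

### 1.3 What is new

To my knowledge, the following results are new.

1. The bound (1) for $m\ge2$, even for the Anderson model. It holds in every dimension, for any number of energies at any fixed separation, with no loss and no localization.
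2. The optimal Wegner and Minami estimates for every finitely supported $u\not\equiv0$ with merely bounded densities, and the optimal Minami estimate for (H) in every dimension.
3. Theorem 2 in this generality. For general $u$, and for (H) with $d\ge2$, it is new even for one energy.

I do not claim uniformity as $\tau\to0$. The infinitely supported potentials and the quantum graphs also considered in [S1] are not treated.

**Method.** Section 2 bounds the average volume spanned by compressed derivatives of $H_\Lambda$. It extends the use of the area formula and Bézout's theorem in [AW1] to indefinite perturbations of higher rank. Sections 3 and 4 show that these derivatives, viewed as *complex* quadratic forms, rarely come close to a common zero. Fewer than $n$ quadratic forms on $\mathbb C^n$ always have a nontrivial common zero, so this forces the volume to be large (Section 5).

The idea that degenerate eigenvalue gradients impose many constraints on the potential is Klopp's [K1], in dimension one. Rescaling the hopping terms at a vertex corresponds to the radial variable used in [S1].

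**Notation.** For matrices and tuples of matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm. The volume $\|w_1\wedge\dots\wedge w_p\|$ is the square root of the Gram determinant, and equals $1$ if $p=0$. On $\mathbb C^m$, $|\cdot|$ is the Euclidean norm.

## 2. An averaging lemma

**Lemma 3.** *Let $H(t)$, $t\in\mathbb R^p$, be finite real symmetric matrices whose entries are polynomials of degree at most $2$. Suppose that $H(t)-H(0)$ vanishes outside $T\times T$, for a set $T$ of indices. Let $I_1,\dots,I_m$ be intervals of lengths $\epsilon_k\in(0,\infty)$, and put*
$$P_k(t)=1_{I_k}(H(t)),\qquad w_i(t)=\big(\epsilon_k^{-1}P_k(t)\,\partial_iH(t)\,P_k(t)\big)_{k=1}^m .$$
*Then $\int_{\mathbb R^p}\|w_1\wedge\dots\wedge w_p\|\,dt\le C(p,m,|T|)$.*

*Proof.* Fix $k$, let $E_k$ be the midpoint of $I_k$, and put $z=E_k+i\epsilon_k$. Let $g(t)$ be the $T\times T$ block of $(H(t)-z)^{-1}$. The Schur complement formula gives
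$$g(t)=(X(t)-i\Gamma)^{-1}.$$
Here $X(t)$ is real symmetric, $X(t)-X(0)$ is the $T\times T$ block of $H(t)-H(0)$, and $\Gamma$ is positive definite and independent of $t$. Hence $\operatorname{Im}g=g\Gamma g^*=g^*\Gamma g$. The matrix
$$U_k(t)=\Gamma^{1/2}g(t)\Gamma^{1/2}=(\Gamma^{-1/2}X(t)\Gamma^{-1/2}-i)^{-1}$$
has operator norm at most one.

Let a dot denote the derivative in a direction $\xi\in\mathbb R^p$, and let $F=\operatorname{Im}(H-z)^{-1}$. Then $\dot U_k=-\Gamma^{1/2}g\dot Hg\Gamma^{1/2}$, so
$$\|\dot U_k\|^2=\operatorname{tr}(\dot H\operatorname{Im}g\,\dot H\operatorname{Im}g)=\|F^{1/2}\dot HF^{1/2}\|^2\ge\tfrac14\|\epsilon_k^{-1}P_k\dot HP_k\|^2.\tag{4}$$
The inequality holds because $F$ commutes with $P_k$ and $F\ge P_k/(2\epsilon_k)$.

Let $U(t)$ be the vector of real and imaginary parts of all entries of all the $U_k(t)$. Sum (4) over $k$. It shows that the Gram matrix of the $w_i$ is at most four times that of the $\partial_iU$, as quadratic forms. By the Cauchy–Binet formula,
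$$\|w_1\wedge\dots\wedge w_p\|\le2^p\sum_\Phi|\det D\Phi|,$$
where $\Phi:\mathbb R^p\to[-1,1]^p$ runs over the choices of $p$ coordinates of $U$.

Each coordinate is a ratio of real polynomials of degree at most $4|T|$, with denominator $|\det(X-i\Gamma)|^2>0$. By Bézout's theorem, each point has at most $(4|T|)^p$ preimages under $\Phi$ at which $\det D\Phi\ne0$. The area formula gives $\int|\det D\Phi|\,dt\le(8|T|)^p$. ∎

## 3. Degenerate solutions are rare

Let $K\ge1$, let $\rho\geq 1$ be an integer, and let $u\not\equiv0$ be real and supported in $B_\rho$. Let $b_{xy}$ (for $x\sim y$) and $\alpha_k,\beta_k$ (for $1\le k\le m$) be real numbers such that
$$K^{-1}\le|b_{xy}|\le K,\qquad K^{-1}\le|\alpha_k|\le K,\qquad|\beta_k|\le K.$$
Assume that the points $(\alpha_k^2,\alpha_k\beta_k)\in\mathbb R^2$ are at mutual distance at least $K^{-1}$.

For $R\in\mathbb N$ and $\eta,\delta>0$, let $\mathcal B$ be the set of $v\in[-K,K]^{B_R}$ with the following property. There is $f:\mathbb Z^d\to\mathbb C^m$ with $\sup|f|\le1$ and $|f(0)|\ge\eta$ such that, for all $x\in B_R$,
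$$\Big|\sum_{y\sim x}b_{xy}f_k(y)+(\alpha_kv_x-\beta_k)f_k(x)\Big|\le\delta\qquad(1\le k\le m),\tag{5}$$
$$\Big|\sum_yu(y-x)\sum_k\alpha_kf_k(y)^2\Big|\le\delta.\tag{6}$$
The squares in (6) are complex squares. The set $\mathcal B$ is compact.

**Proposition 4.** *For every $\kappa>0$ there is $R=R(d,m,\rho,\kappa)$ such that, for all $\eta,\delta>0$,*
$$\operatorname{Leb}(\mathcal B)\le C\delta^\kappa,\qquad C=C(d,m,\rho,u,K,\kappa,\eta).$$

It will matter that $R$ does not depend on $\eta$ or $K$.

*Proof.* Put
$$\gamma=\frac1{6m},\qquad s=m+2\rho+1,\qquad c_0=\frac1{2d(2m+1)^d}.$$
For an integer $\ell\ge2s$, put $R=(2d+1)\ell$ and $\theta=4(2R+1)^{1/2}/\ell$. Fix $\ell$ so large that
$$2m\theta\le\gamma c_0/2,\qquad4^{-2d}\gamma c_0\ell/4\ge\kappa.\tag{7}$$
From now on, constants may depend on all the parameters allowed in $C$, but not on $\delta$, $v$ or $f$. We may assume that $\delta$ is small. Let $v\in\mathcal B$, and let $f$ be as in the definition.

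**Step 1: a shell on which $f$ is mostly small.** For $0\le j\le2d$ put
$$\sigma_j=\delta^{4^{j-2d}},\qquad Z_j=\{x\in B_{(j+1)\ell}:|f(x)|\ge\sigma_j\}.$$
These sets increase with $j$.

Inequality (5) at $x+e_1$ gives $|f(x)|\le C(|f(y)|+\delta)$ for some $y\in B_2(x)$ with $y_1>x_1$. This is the usual cone property of discrete Schrödinger equations; see for instance [LZ]. Apply it $\lfloor\ell/2\rfloor$ times, starting at $0$. For small $\delta$ we get at least $\ell/2$ sites of $B_\ell$ where $|f|$ exceeds a positive constant. Thus $|Z_0|\ge\ell/2$.

Since $|Z_{2d}|\le(2R+1)^d$, there is $j<2d$ with $|Z_{j+1}|\le(2R+1)^{1/2}|Z_j|$. Put
$$\sigma=\sigma_{j+1},\qquad N=|Z_j|\ge\ell/2.$$
Then $\delta\le\sigma\le\delta^{4^{-2d}}$, and $|f|\ge\sigma^{1/4}$ on $Z_j$.

There are at least $\ell/4$ disjoint shells $B_r\setminus B_{r-2}$ with $(j+1)\ell+s\le r\le(j+2)\ell$. One of them, $\Sigma=B_r\setminus B_{r-2}$, therefore satisfies
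$$\#\{x\in\Sigma:|f(x)|\ge\sigma\}\le\theta N.\tag{8}$$
Note that $B_s(z)\subset B_r\subset B_R$ for every $z\in Z_j$.

**Step 2: tests.** Products of vectors in $\mathbb R^m$ are taken componentwise. For $c\in\mathbb R^m$ put
$$Q_c(x)=\sum_kc_kf_k(x)^2,\qquad W_c(x,y)=\sum_kc_k\alpha_kf_k(x)f_k(y),$$
and let $\mathcal C_i=\{\alpha\,(\alpha^2)^{h}(\alpha\beta)^{i-h}:0\le h\le i\}$.

For each of the $2d$ unit vectors $e$, order $\mathbb Z^d$ first by $x\cdot e$ and then lexicographically by the other coordinates. This order $<_e$ is translation invariant. The point $x+e$ is the largest among $x$ and its neighbours. Let $p_e$ be the largest point of $\operatorname{supp}u$.

A *test at $(x,e)$* is one of the following pairs $(F,G)$ of quadratic forms in $f$, where $c\in\mathcal C_0\cup\dots\cup\mathcal C_{m-1}$:
$$\begin{array}{lll}
\text{(T1)}&F=\sum_yu(y-x-e+p_e)\,Q_\alpha(y),&G=-2u(p_e)\,b_{x,x+e}^{-1}W_\alpha(x,x+e);\\[3pt]
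\text{(T2)}&F=Q_c(x+e),&G=-2b_{x,x+e}^{-1}W_c(x,x+e);\\[3pt]
\text{(T3)}&F=\sum_{y\sim x}b_{xy}W_c(x,y),&G=-Q_{c\alpha^2}(x).
\end{array}$$
Each test has two properties:

- $F$ involves only sites $y\le_ex+e$ that lie in $B_{2\rho+1}(x)$.
- $G$ is the derivative of $F$ when $f(x+e)$ moves with velocity $-b_{x,x+e}^{-1}\,\alpha f(x)$ and all other values of $f$ stay fixed.

Call $(x,e)$ *pinned* if some test at $(x,e)$ satisfies
$$|F(f)|+\sigma\le\sigma^\gamma|G(f)|.\tag{9}$$

**Step 3: for every $z\in Z_j$ there is a pinned pair $(x,e)$ with $x\in B_m(z)$.** Suppose not. Then $|G|\le\sigma^{-\gamma}(|F|+\sigma)$ for all tests with $x\in B_m(z)$. We show by induction on $i=0,\dots,m-1$ that, for $x\in B_{m-i}(z)$ and $y\sim x$,
$$W_c(x,y)=O(\sigma^{1-(2i+1)\gamma})\quad(c\in\mathcal C_i),\qquad Q_c(x)=O(\sigma^{1-(2i+2)\gamma})\quad(c\in\mathcal C_{i+1}).\tag{10}$$

For $i=0$, the first bound follows from (T1) and (6). For $i\ge1$, it follows from (T2) and the second bound for $i-1$.

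Given the first bound, (T3) gives the second bound for $Q_{c\alpha^2}(x)$, $c\in\mathcal C_i$. Multiplying the expression in (5) by $c_k\alpha_kf_k(x)$ and summing over $k$ gives
$$Q_{c\alpha\beta}(x)=\sum_{y\sim x}b_{xy}W_c(x,y)+v_xQ_{c\alpha^2}(x)+O(\delta).$$
So the second bound also holds for $Q_{c\alpha\beta}(x)$. This proves (10).

In particular, $Q_c(z)=O(\sigma^{2/3})$ for all $c\in\mathcal C_1\cup\dots\cup\mathcal C_m$. For each $k$ there is a polynomial $P$ in two variables, of degree at most $m$, with bounded coefficients and no constant term, such that
$$\alpha_lP(\alpha_l^2,\alpha_l\beta_l)=1_{\{l=k\}}\qquad(1\le l\le m).$$
Indeed, take a multiple of the first variable times $m-1$ affine functions, each equal to $1$ at the $k$-th point and to $0$ at one of the others. Hence $f_k(z)^2=O(\sigma^{2/3})$ for every $k$. For small $\delta$ this contradicts $|f(z)|^2\ge\sigma^{1/2}$, and the claim follows.

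Each site belongs to at most $(2m+1)^d$ of the cubes $B_m(z)$. So there are a direction $e$ and a set $X\subset B_{r-2\rho-1}$ such that $|X|\ge c_0N$ and $(x,e)$ is pinned for all $x\in X$. For each $x\in X$, fix a test $(F_x,G_x)$ satisfying (9).

**Step 4: discretization.** Define $g:B_r\to\mathbb C^m$ as follows. On $\Sigma$, put $g(x)=0$ if $|f(x)|<\sigma$. At the other sites of $\Sigma$, let $g(x)$ be a point of $\sigma(\mathbb Z+i\mathbb Z)^m$ nearest to $f(x)$. At the points $x+e\in B_{r-2}$, taken in increasing order, put
$$g_k(x+e)=b_{x,x+e}^{-1}\Big((\beta_k-\alpha_kv_x)g_k(x)-\sum_{y\sim x,\ y\ne x+e}b_{xy}g_k(y)\Big).\tag{11}$$
The recursion has at most $|B_R|$ steps. By (5), $g=f+O(\sigma)$ on $B_r$.

By (9), $|G_x(f)|\ge\sigma^{1-\gamma}$. Hence $|G_x(g)|\ge|G_x(f)|/2>0$ for small $\delta$, and (9) gives
$$|F_x(g)|<C\sigma^\gamma|G_x(g)|\qquad(x\in X).\tag{12}$$

**Step 5: counting.** Consider the data consisting of $j,N,r,e,X$, the chosen tests, and the set in (8). The number of possible data is bounded independently of $\delta$. Given the data, there are at most $C\sigma^{-2m\theta N}$ possibilities for $g|_\Sigma$.

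Fix the data and $g|_\Sigma$, and regard $g$ as the function of $v$ defined by (11). The value $g(y)$ depends only on the $v_{x'}$ with $x'\le_ey-e$. By the two properties in Step 2, $F_x(g)$ depends only on the $v_{x'}$ with $x'\le_ex$. Moreover, it is a polynomial of degree at most two in $v_x$, with derivative $G_x(g)$.

For a complex polynomial $P$ of degree at most two, the set $\{t\in\mathbb R:|P(t)|<\xi|P'(t)|\}$ has measure at most $8\xi$. Indeed, it is empty if $P$ is constant. Otherwise the partial fraction expansion of $P'/P$ shows that each of its points lies within $2\xi$ of a root.

Integrate the variables $v_x$ in decreasing order. The set of $v\in[-K,K]^{B_R}$ satisfying (12) then has measure at most $C\sigma^{\gamma|X|}\le C\sigma^{\gamma c_0N}$. Summing over $g|_\Sigma$ and using (7), each choice of data contributes at most
$$C\sigma^{(\gamma c_0-2m\theta)N}\le C\sigma^{\gamma c_0\ell/4}\le C\delta^\kappa .$$
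These sets cover $\mathcal B$. ∎

## 4. A coercivity estimate

We return to Theorem 1. The spectra lie in a fixed bounded interval, so we may assume that the $I_k$ do too. We may also assume that $\epsilon_k=|I_k|>0$, since the remaining case follows by enlarging the intervals and taking a limit. Let $E_k$ be the midpoint of $I_k$.

In (A), choose $\rho\ge1$ with $\operatorname{supp}u\subset B_\rho$. In (H), put $\rho=1$. In Sections 4 and 5, constants do not depend on $\Lambda$, on the lattice sites involved, or on the choice of $\tau$-separated intervals.

### 4.1 Deformations

Let $\pi_x$ be the projection onto $\delta_x$. For a finite set $S\subset\mathbb Z^d$ and $t\in[0,1]^S$, define $H^t$ and $A_x=A_x(H)$ by
$$\begin{array}{lll}
\text{(A)}&H^t=H+\sum_{x\in S}t_xA_x,&A_x=\text{multiplication by }u(\cdot-x);\\[3pt]
\text{(H)}&H^t=D_tHD_t,\quad D_t=1+\sum_{x\in S}t_x\pi_x,&A_x=\pi_xH+H\pi_x.
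\end{array}$$
The matrix $A_x$ is real symmetric and supported in $B_\rho(x)\times B_\rho(x)$. We have
$$\partial_{t_x}H^t=A_x(H^t)\ \text{ in (A)},\qquad\partial_{t_x}H^t=(1+t_x)^{-1}A_x(H^t)\ \text{ in (H)}.\tag{13}$$
For fixed $t$, the operator $H^t$ is a model of the same type, with $4M$ in place of $M$.

For each $S$ there is a law $\mathbb P'$ of the same type, again with constant $4M$, such that
$$\mathbb E\,\Phi(H)\le C(d,M,|S|)\;\mathbb E'\int_{[0,1]^S}\Phi(H^t)\,dt\qquad\text{for all measurable }\Phi\ge0.\tag{14}$$
To construct $\mathbb P'$ in (A), replace the $\omega_x$, $x\in S$, by independent uniform variables on $[-2M,2M]$. In (H), replace the $a_{xy}$ on edges meeting $S$ by independent uniform variables on $\{(4M)^{-1}\le|a|\le M\}$.

For each fixed $t$, every deformed variable then has density at least $1/(8M)$ on the support of the original one. So $\mathbb E\Phi(H)\le C\,\mathbb E'\Phi(H^t)$. Integrating in $t$ gives (14).

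### 4.2 The local defect

For $f=(f_1,\dots,f_m):\mathbb Z^d\to\mathbb C^m$ put
$$q_x(f)=\sum_kf_k^{\mathsf T}A_xf_k,\qquad\mathcal Rf(x)=\big(((H-E_k)f_k)(x)\big)_{k=1}^m,\qquad\mathcal E_x(f)=|q_x(f)|+|\mathcal Rf(x)|^2 .$$
Here $\mathsf T$ is the transpose, without conjugation. These quantities involve only the values of $f$ in $B_\rho(x)$.

Let $R$ be given by Proposition 4 with $\kappa=4n+2$. For $\eta\in(0,1)$, to be fixed in Lemma 6, put
$$\Delta_z(H)=\min\Big\{\sum_{x\in B_R(z)}\mathcal E_x(f):\ \sup|f|\le1,\ |f(z)|\ge\eta\Big\},\qquad Y_x(H)=1+\sum_{z\in B_R(x)}\Delta_z(H)^{-1}.$$

**Lemma 5.** *For every $\eta$ and every value of the model constant $M$, there is $C$ such that*
$$\mathbb E\sup_{t\in[0,1]^S}Y_x(H^t)^n\le C\qquad\text{for all }x\text{ and all }S\text{ with }|S|\le n.$$

*Proof.* We first show that
$$\mathbb P(\Delta_z\le\delta)\le C\delta^{2n+1},\qquad0<\delta<1.\tag{15}$$
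The class of models is invariant under translations, so we may take $z=0$.

*Model (A).* Let $p$ be the lexicographically smallest point of $\operatorname{supp}u$. Condition on all variables except $\omega_{x-p}$, $x\in B_R$. The map from these variables to $v=(V(x))_{x\in B_R}$ is affine and triangular, with diagonal entries $u(p)\ne0$. Hence $v$ is bounded and has a bounded density.

If $\Delta_0\le\delta$, then a minimizer $f$ satisfies (5) and (6) with $b=a$, $\alpha_k=1$, $\beta_k=E_k$, and $\sqrt\delta$ in place of $\delta$. Proposition 4 gives (15).

*Model (H).* Apply (14) with $S=B_R$. It suffices to fix $H$, with hopping terms $b_{xy}$, and to bound the measure of $\{t:\Delta_0(H^t)\le\delta\}$.

For such $t$, let $f$ be a minimizer. Put $\tilde f_k=D_tf_k/2$ and $v_x=(1+t_x)^{-2}$. Then $\sup|\tilde f|\le1$ and $|\tilde f(0)|\ge\eta/2$. For $x\in B_R$ we have
$$\sum_{y\sim x}b_{xy}\tilde f_k(y)-E_kv_x\tilde f_k(x)=O(\sqrt\delta),$$
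$$q_x(f)=2\sum_kf_k(x)(H^tf_k)(x)=8v_x\sum_kE_k\tilde f_k(x)^2+O(\sqrt\delta).$$
So $\tilde f$ satisfies (5) and (6) with $u=\delta_0$, $\alpha_k=-E_k$, $\beta_k=0$, and $C\sqrt\delta$ in place of $\delta$.

The hypotheses of Proposition 4 hold because $|E_k|\ge\tau$ and $|E_j^2-E_k^2|\ge2\tau^2$ for $j\ne k$. Since $dt\le C\,dv$, we obtain (15).

*The supremum over $t$.* Now let $|S|\le n$. The function $t\mapsto\Delta_z(H^t)$ is a minimum of uniformly Lipschitz functions, so it is uniformly Lipschitz. For each fixed $t$, (15) applies to the model $H^t$. A union bound over a $\delta$-net of $[0,1]^S$ gives
$$\mathbb P\Big(\min_t\Delta_z(H^t)\le\delta\Big)\le C\delta^{-n}\delta^{2n+1}=C\delta^{n+1}.$$
Hence $\sup_t\Delta_z(H^t)^{-1}$ has a bounded $n$-th moment, and the lemma follows. ∎

In particular, all the $Y_x$ are finite almost surely. Below, functions on $\Lambda$ are extended by zero.

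**Lemma 6.** *There are $\eta$, $L_0$ and $C$ such that, almost surely, for every cube $\Lambda$ of side at least $L_0$ and every $f:\Lambda\to\mathbb C^m$,*
$$\sum_{x\in\Lambda}|f(x)|^2\le C\sum_{x\in\Lambda}Y_x\,\mathcal E_x(f).\tag{16}$$

*Proof.* Let $R'=R+\rho$ and $\Lambda^\circ=\{z:B_{R'}(z)\subset\Lambda\}$. We first show that
$$\sum_{x\in\Lambda}|f(x)|^2\le C_0\sum_{z\in\Lambda^\circ}|f(z)|^2+C_0\sum_{x\in\Lambda}|\mathcal Rf(x)|^2,\tag{17}$$
with $C_0\ge1$ independent of $\eta$.

If $x,x+e\in\Lambda$, the definition of $\mathcal Rf(x+e)$ gives
$$|f(x)|\le C\big(|f(y)|+|\mathcal Rf(x+e)|\big)$$
for some $y\in\Lambda$ with $(y-x)\cdot e\in\{1,2\}$. The other coordinates of $y$ differ from those of $x$ by at most one.

Put $R_i=2^{d-i}R'$ and $L_0=2R_1+4$. Start at any $x\in\Lambda$. For $i=1,\dots,d$ in turn, repeat this step in the inward direction $\pm e_i$ until the $i$-th coordinate is at distance at least $R_i$ from both ends of its range. Stage $i$ takes at most $R_i$ steps. The later stages change the $i$-th coordinate by at most $\sum_{j>i}R_j=R_i-R'$. So the path has bounded length and ends in $\Lambda^\circ$. Squaring the resulting inequality and summing over $x$ gives (17).

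Next, for $z\in\Lambda^\circ$,
$$|f(z)|^2\le\eta^2\sum_{y\in B_{R'}(z)}|f(y)|^2+\Delta_z^{-1}\sum_{x\in B_R(z)}\mathcal E_x(f).$$
This is clear if $|f(z)|\le\eta\max_{B_{R'}(z)}|f|$. Otherwise, apply the definition of $\Delta_z$ to $f1_{B_{R'}(z)}/\max_{B_{R'}(z)}|f|$.

Insert this bound in (17) and choose $\eta^2=1/(2C_0|B_{R'}|)$. The terms containing $\eta^2$ are absorbed into the left side, which gives (16). ∎

## 5. Proof of Theorem 1

Write $N_k=N_\Lambda(I_k)$ and $P_k=1_{I_k}(H_\Lambda)$. For $x\in\Lambda$, restrict $A_x$ to $\Lambda$ and put
$$w_x=w_x(H)=\big(\epsilon_k^{-1}P_kA_xP_k\big)_{k=1}^m .$$
This is a vector in the real Euclidean space of $m$-tuples of real symmetric matrices.

Work on the event $\Omega=\{N_k\ge n_k\text{ for all }k\}$. Let $\mu_1\ge\dots\ge\mu_n$ list the numbers $N_k/\epsilon_k$, the $k$-th one repeated $n_k$ times.

**Claim.** *For $1\le j\le n$ and any $x_1,\dots,x_{j-1}\in\Lambda$,*
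$$\mu_j\le C\sum_{x\in\Lambda}Y_x\Big(1+\operatorname{dist}\big(w_x,\operatorname{span}(w_{x_1},\dots,w_{x_{j-1}})\big)\Big).\tag{18}$$

*Proof of the claim.* Keep $H$ fixed. Let $\mathcal K=\{k:N_k/\epsilon_k\ge\mu_j\}$, so that $\sum_{k\in\mathcal K}n_k\ge j$. For $k\in\mathcal K$, fix an orthonormal basis of $\operatorname{Ran}P_k$ and select $n_k$ of its $N_k$ vectors uniformly at random. Let $\Pi_k$ be the projection onto their span. For $k\notin\mathcal K$, put $\Pi_k=0$. Write $\operatorname{Av}$ for the average over these finitely many selections.

The complex space $\bigoplus_k\operatorname{Ran}\Pi_k$ has dimension at least $j$. By the projective dimension theorem, $j-1$ quadratic forms on such a space have a common nonzero root. For each selection, choose a unit vector $f$ in this space with
$$q_{x_1}(f)=\dots=q_{x_{j-1}}(f)=0.$$
We have $f_kf_k^*\le\Pi_k$, and $\operatorname{Av}\Pi_k=(n_k/N_k)P_k$ for $k\in\mathcal K$. Therefore, for every $k$,
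$$\operatorname{Av}f_kf_k^*\le\frac{n}{\mu_j\epsilon_k}P_k.\tag{19}$$

Since $(H_\Lambda-E_k)P_k$ has operator norm at most $\epsilon_k\le C$, (19) gives
$$\operatorname{Av}|\mathcal Rf(x)|^2\le\sum_k\frac{n\epsilon_k}{\mu_j}\le\frac C{\mu_j}\qquad(x\in\Lambda).\tag{20}$$

Let $c_1,\dots,c_{j-1}$ be real, and put $T_k=P_k\big(A_x-\sum_ic_iA_{x_i}\big)P_k$. By the choice of $f$, we have $q_x(f)=\sum_kf_k^{\mathsf T}T_kf_k$. The matrix $T_k$ is real symmetric, of rank at most $n|B_\rho|$. Diagonalizing it in a real orthonormal basis shows that $|f_k^{\mathsf T}T_kf_k|\le f_k^*|T_k|f_k$. By (19) and the rank bound,
$$\operatorname{Av}|q_x(f)|\le\frac n{\mu_j}\sum_k\frac{\operatorname{tr}|T_k|}{\epsilon_k}\le\frac C{\mu_j}\Big\|w_x-\sum_ic_iw_{x_i}\Big\|.\tag{21}$$

Apply (16) to $f$ and average. Using (20) and (21), and minimizing over the $c_i$ separately for each $x$, we obtain (18). ∎

Apply the claim successively for $j=1,\dots,n$. With $d_j=\operatorname{dist}\big(w_{x_j},\operatorname{span}(w_{x_1},\dots,w_{x_{j-1}})\big)$, this gives
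$$1_\Omega\prod_k\Big(\frac{N_k}{\epsilon_k}\Big)^{n_k}\le C\sum_{x_1,\dots,x_n\in\Lambda}\ \prod_{j=1}^nY_{x_j}(1+d_j).\tag{22}$$
A volume is a product of successive distances, and the distance to a subspace decreases when the subspace grows. Hence
$$\prod_{j=1}^n(1+d_j)\le\sum_{J\subset\{1,\dots,n\}}\Big\|\bigwedge_{j\in J}w_{x_j}\Big\|.$$
Terms with a repeated site vanish.

For any $S\subset\Lambda$ with $|S|\le n$, inequality (14) gives
$$\mathbb E\Big[\prod_jY_{x_j}\,\Big\|\bigwedge_{x\in S}w_x\Big\|\Big]\le C\,\mathbb E'\Big[\prod_j\sup_tY_{x_j}(H^t)\int_{[0,1]^S}\Big\|\bigwedge_{x\in S}w_x(H^t)\Big\|\,dt\Big].$$
The integral is bounded by a deterministic constant. This follows from (13) and Lemma 3, applied to $(H^t)_\Lambda$ with $T=\Lambda\cap\bigcup_{x\in S}B_\rho(x)$. For $S=\emptyset$ the integral equals one. The remaining expectation is bounded, by Hölder's inequality and Lemma 5 for the law $\mathbb P'$.

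Thus the right side of (22) has expectation at most $C|\Lambda|^n$. Since $\prod_k\binom{N_k}{n_k}\le1_\Omega\prod_kN_k^{n_k}$, this proves (1). ∎

## 6. Proof of Theorem 2

We follow Minami's superposition method [Mi]; see also [K1, GK]. Let $\Lambda$ have side $L$, and put $\ell=\lfloor L^{1/2}\rfloor$ and $h=\lceil L^{1/(4d+4)}\rceil$. Fix $k$ and $g\in C_c^\infty(\mathbb R)$, and put $\varphi(\lambda)=g(L^d(\lambda-E_k))$.

**Locality.** Let $Q\subset Q'$, where $Q$ is a cube and $Q'$ is a cube or $\mathbb Z^d$. Let $x\in Q$ satisfy $B_h(x)\cap Q'\subset Q$. We claim that
$$\mathbb E\,\big|\varphi(H_{Q'})(x,x)-\varphi(H_Q)(x,x)\big|=O(L^{-p})\qquad\text{for every }p.\tag{23}$$

Let $J:\ell^2(Q)\to\ell^2(Q')$ be the inclusion. The operator $\Theta=H_{Q'}J-JH_Q$ is bounded, and $\Theta\delta_y=0$ unless $|y-x|\ge h$. Choose $\chi\in C_c^\infty(\mathcal I)$ with $0\le\chi\le1$ and $\chi=1$ near $E_k$. For large $L$ we have $\varphi\chi=\varphi$, so
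$$\varphi(H_{Q'})J-J\varphi(H_Q)=\varphi(H_{Q'})\big[\chi(H_{Q'})J-J\chi(H_Q)\big]+\big[\varphi(H_{Q'})J-J\varphi(H_Q)\big]\chi(H_Q).$$
Apply this identity to $\delta_x$.

The first bracket would annihilate $\delta_x$ if $\chi$ were a polynomial of degree at most $h$. By Jackson's theorem, such polynomials approximate the fixed smooth function $\chi$ on a bounded interval to within $O(h^{-p})$, for every $p$. So the first term is $O(h^{-p})$.

By Fourier inversion, Duhamel's formula and (Loc), the expected norm of the second term is at most
$$C\int|t\hat\varphi(t)|\,dt\ \sup_{s\in\mathbb R}\mathbb E\|\Theta e^{isH_Q}\chi(H_Q)\delta_x\|=O(L^dh^{-p})$$
for every $p$. This proves (23).

**Decomposition.** Place $\lfloor L/(\ell+2\rho)\rfloor^d$ cubes $Q_i$ of side $\ell$ in $\Lambda$, at mutual distances greater than $2\rho$. The operators $H_{Q_i}$ are independent. Call $x$ *interior* if $B_h(x)\subset Q_i$ for some $i$. The number of other sites of $\Lambda$ is $O(L^dh/\ell)$.

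Let $Q'$ be $\Lambda$ or one of the $Q_i$, and let $x\in Q'$. Some cube $Q\subset Q'$ of side $2h+1$ contains $B_h(x)\cap Q'$. By (23) and Theorem 1 with $n=1$,
$$\mathbb E|\varphi(H_{Q'})(x,x)|\le\mathbb E\operatorname{tr}|\varphi|(H_Q)+O(L^{-d})=O(h^dL^{-d}).$$
So the non-interior sites contribute $O(h^{d+1}/\ell)=o(1)$ to the expectations below. At interior sites, use (23) with $Q=Q_i$, first for $Q'=\Lambda$ and then for $Q'=\mathbb Z^d$. We obtain
$$\mathbb E\Big|\operatorname{tr}\varphi(H_\Lambda)-\sum_i\operatorname{tr}\varphi(H_{Q_i})\Big|\to0,\tag{24}$$
$$\sum_i\mathbb E\operatorname{tr}\varphi(H_{Q_i})=(1+o(1))L^d\int\varphi\,d\mathcal N+o(1)\to\nu_k\int g.\tag{25}$$
The last limit follows by integration by parts from the differentiability of $\mathcal N$ at $E_k$.

**Laplace functionals.** Let $g_1,\dots,g_m\in C_c^\infty(\mathbb R)$ be nonnegative, and put $\psi(\lambda)=\sum_kg_k(L^d(\lambda-E_k))$. For large $L$, the summands are supported in $\tau$-separated intervals of length $O(L^{-d})$, with $\tau>0$ fixed.

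Let $K_i$ be the number of eigenvalues of $H_{Q_i}$ in the union of these intervals. The two cases of Theorem 1 with $n=2$ give $\mathbb E\binom{K_i}2=O((\ell/L)^{2d})$.

For numbers $a_j\in[0,1]$ we have $0\le\prod_j(1-a_j)-1+\sum_ja_j\le\sum_{j<j'}a_ja_{j'}$. Apply this to the values of $1-e^{-\psi}$ at the eigenvalues of $H_{Q_i}$. It gives
$$\mathbb E\,e^{-\operatorname{tr}\psi(H_{Q_i})}=1-\mathbb E\operatorname{tr}(1-e^{-\psi})(H_{Q_i})+O((\ell/L)^{2d}).$$
The middle term is $O((\ell/L)^d)$, and there are $O((L/\ell)^d)$ cubes. Now use (24), the independence of the $H_{Q_i}$, and (25) for the functions $1-e^{-g_k}$. We get
$$\mathbb E\,e^{-\operatorname{tr}\psi(H_\Lambda)}\to\prod_{k=1}^m\exp\Big(-\nu_k\int(1-e^{-g_k})\Big).$$
This is the joint Laplace functional of independent Poisson processes of intensities $\nu_k$, which proves the first assertion.

The monotone maps $s\mapsto L^d\big(\mathcal N(E_k+sL^{-d})-\mathcal N(E_k)\big)$ converge locally uniformly to $s\mapsto\nu_ks$. When all $\nu_k>0$, this gives the assertion for the unfolded processes. ∎

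## References

- [AW1] M. Aizenman, S. Warzel, *On the joint distribution of energy levels of random Schrödinger operators*, J. Phys. A 42 (2009); arXiv:0804.4231.
- [AW2] M. Aizenman, S. Warzel, *Random Operators*, Amer. Math. Soc., 2015.
- [BHS] J. Bellissard, P. Hislop, G. Stolz, *Correlation estimates in the Anderson model*, J. Stat. Phys. 129 (2007).
- [CGK] J.-M. Combes, F. Germinet, A. Klein, *Generalized eigenvalue-counting estimates for the Anderson model*, J. Stat. Phys. 135 (2009).
- [DE] A. Dietlein, A. Elgart, *Level spacing and Poisson statistics for continuum random Schrödinger operators*, J. Eur. Math. Soc. 23 (2021).
- [GK] F. Germinet, F. Klopp, *Spectral statistics for random Schrödinger operators in the localized regime*, J. Eur. Math. Soc. 16 (2014).
- [GV] G. M. Graf, A. Vaghi, *A remark on the estimate of a determinant by Minami*, Lett. Math. Phys. 79 (2007).
- [HH] S. Herschenfeld, P. Hislop, *Local eigenvalue statistics for higher-rank Anderson models after Dietlein–Elgart*, Rev. Math. Phys. 35 (2023).
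- [HKS] P. Hislop, M. Krishna, C. Shirley, *Decorrelation estimates for random Schrödinger operators with non rank one perturbations*, J. Spectr. Theory 11 (2021).
- [K1] F. Klopp, *Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime*, Comm. Math. Phys. 303 (2011).
- [K2] F. Klopp, *Spectral statistics for weakly correlated random potentials*, arXiv:1210.7674.
- [Kr] M. Krishna, *Decorrelation in local statistics for random operators*, arXiv:2405.16389.
- [LPTV] K. Leonhardt, N. Peyerimhoff, M. Tautenhahn, I. Veselić, *Wegner estimate and localization for alloy-type models with sign-changing exponentially decaying single-site potentials*, arXiv:1309.0109.
- [LZ] L. Li, L. Zhang, *Anderson–Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle*, Duke Math. J. 171 (2022).
- [Mi] N. Minami, *Local fluctuation of the spectrum of a multidimensional Anderson tight binding model*, Comm. Math. Phys. 177 (1996).
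- [S1] C. Shirley, *Decorrelation estimates for random discrete Schrödinger operators in dimension one and applications to spectral statistics*, J. Stat. Phys. 158 (2015); arXiv:1311.6036.
- [S2] C. Shirley, *Decorrelation estimates for some continuous and discrete random Schrödinger operators in dimension one* (two papers), arXiv:1409.8376 and arXiv:1505.06112.
- [T] Trinh Tuan Phong, *Decorrelation estimates for a 1D tight binding model in the localized regime*, arXiv:1212.3991.
- [TV] M. Tautenhahn, I. Veselić, *Minami's estimate: beyond rank one perturbation and monotonicity*, arXiv:1210.3542.
- [V] I. Veselić, *Wegner estimate for discrete alloy-type models*, arXiv:1006.4995.
- [W] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981).
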